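# Lipschitz-stable recovery of a wave nonlinearity from limited-angle scattering data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Killip and Vişan proved that the small-data scattering operator determines an odd, scalar, quintic-type nonlinearity $F(t,x,u)$ in three dimensions. We prove that the map from the nonlinearity to the scattering operator is bi-Lipschitz, even if incoming and outgoing waves are restricted to arbitrarily small open sets of directions. The result covers systems, requires no symmetry, and holds for a range of powers in every dimension $d\ge2$. Within that range it fails exactly at the power $2$. In three dimensions we also reconstruct nonlinearities of arbitrary growth that vanish to any order above the Strauss exponent.

## 1. Introduction

Let $d\ge 2$, $N\ge1$ and $p>1$. We study
$$
(\partial_t^2-\Delta)u=F(z,u),\qquad z=(t,x)\in\mathbb R^{1+d},\quad u(z)\in\mathbb R^N .
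$$
Write $F\in\mathcal A_M$ if $F$ is measurable in $z$, $F(z,0)=0$, and
$$
|F(z,a)-F(z,b)|\le M(|a|+|b|)^{p-1}|a-b|. \tag{1}
$$
A point $z$ is *regular* for $F$ if it is a Lebesgue point of $F(\cdot,a)$ for every $a\in\mathbb Q^N$. Almost every point is regular.

### Previous results

Sá Barreto, Uhlmann and Wang [12] showed that the scattering operator determines certain smooth defocusing quintic-type nonlinearities $F(u)$ when $d=3$. The strongest result I know for rough nonlinearities is that of Hu, Killip and Vişan [4], who adapted the deconvolution method of Killip, Murphy and Vişan [7]. They proved that if $d=3$, $p=5$, $N=1$ and $F\in\mathcal A_M$ is odd in $u$, then the full small-data scattering operator determines $F$ at regular points. They state no stability estimate. Sá Barreto and Stefanov [11] recover smooth odd $F(x,u)$, compactly supported in $x$, from high-frequency waves.

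The stability estimates from scattering data known to me concern power nonlinearities. Chen and Murphy [3] treat Schrödinger equations. Campos, Murphy and Scarpelli [2] prove Hölder stability for $K(x)u^3$ in the one-dimensional wave equation. Campos and Gonzalez [1] prove Lipschitz stability for the coefficient of a known power in the Schrödinger equation. The distance between scattering operators used below is the limited-angle analogue of theirs.

### New results

We write real free waves as
$$
u(t,x)=\operatorname{Re}\int_{\mathbb R^d} e^{i(x\cdot\zeta-t|\zeta|)}\beta_u(\zeta)\,d\zeta .
$$
For $\Omega\subset S^{d-1}$, the projection $P_\Omega$ multiplies $\beta_u$ by $1_\Omega(\zeta/|\zeta|)$. It retains the part of $u$ travelling in the directions $\Omega$. Put
$$
s_p=\frac d2-\frac2{p-1},\qquad \kappa=\frac{d-1}{d+1},\qquad \|u\|_H=\big\||\zeta|^{s_p}\beta_u\big\|_{L^2}.
$$
Thus $H$ is the space of free waves with data in the critical space $\dot H^{s_p}\times\dot H^{s_p-1}$. Consider the range
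$$
\tfrac12\le s_p\le1,\qquad \tfrac p2+\kappa(1-s_p)\ge1. \tag{R}
$$
It contains the conformal power $\frac{d+3}{d-1}$ in every dimension. For $d\le6$ it consists of all finite $p$ with $\frac{d+3}{d-1}\le p\le\frac{d+2}{d-2}$. For $(d,p)=(3,5)$, $H$ is the energy space.

Under (R), each $F\in\mathcal A_M$ has a scattering operator $S_F$ on the ball in $H$ of radius $\eta_M=cM^{-1/(p-1)}$; see Section 2. Set
$$
|F|_z=\sup_{a\ne0}\frac{|F(z,a)|}{|a|^p},\qquad \|F\|=\operatorname*{ess\,sup}_z|F|_z .
$$
**Throughout, $\Omega$ and $\Theta$ are arbitrary nonempty open subsets of $S^{d-1}$.** For $F,\tilde F\in\mathcal A_M$ and $0<\eta\le\eta_M$, define
$$
\mathfrak d(F,\tilde F)=\sup\left\{\frac{\|P_\Theta(S_Fu-S_{\tilde F}u)\|_H}{\|u\|_H^p}\ :\ u=P_\Omega u,\ 0<\|u\|_H<\eta\right\}.
$$

**Theorem 1 (two-sided stability).** *Assume* (R).

*(a) If $p\neq2$, there is $C=C(d,N,p,\Omega,\Theta)$, independent of $M$ and $\eta$, such that*
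$$
C^{-1}\|F-\tilde F\|\le \mathfrak d(F,\tilde F)\le C\|F-\tilde F\|\qquad\text{for all }F,\tilde F\in\mathcal A_M .
$$
*Moreover, $|F-\tilde F|_z\le C\,\mathfrak d(F,\tilde F)$ at every common regular point $z$.*

*(b) If $p=2$, so that $d\in\{5,6\}$, the lower bound is false, even if $\Omega=\Theta=S^{d-1}$ and $C$ may depend on $M$ and $\eta$.*

In particular, backscattering in one arbitrarily narrow cone determines $F$ stably when $p\ne2$. For the energy-critical power, the estimate holds in dimensions $3,4,5$ and fails in dimension $6$. We make no claim about uniqueness when $p=2$.

For $p>2$ there is also a direct reconstruction. Write $U_{z,\lambda}=U((\cdot-z)/\lambda)$, and for a scalar free wave $W$ put
$$
\sigma(v,W)=\int_{t=0}(W\,\partial_tv-v\,\partial_tW)\,dx\in\mathbb R^N .
$$

**Theorem 2 (reconstruction).** *Assume* (R) *and $p>2$, and let $\varepsilon>0$. There are scalar free waves $U=P_\Omega U$ and $W=P_\Theta W$ with Schwartz data, independent of $F$, with the following property. For every $F\in\mathcal A_M$, every regular point $z$ and every $a\in\mathbb R^N$, the limit*
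$$
m_F(z,a)=\lim_{\lambda\downarrow0}\lambda^{-d-1}\sigma\big((S_F-\mathrm{Id})(aU_{z,\lambda}),\,W_{z,\lambda}\big)
$$
*exists, and*
$$
|m_F(z,a)-F(z,a)|\le\varepsilon\sup_{0<|r|\le2}\frac{|F(z,ra)|}{|r|^p}. \tag{2}
$$

In three dimensions the growth restriction can be removed. Write $F\in\mathcal A_{\rm loc}$ if (1) is required only for $|a|,|b|\le R$, for every $R$, with $M$ depending on $R$. Section 6 defines $S_F$ for this class using pointwise decaying solutions.

**Theorem 3 (arbitrary growth).** *Let $d=3$ and $p>1+\sqrt2$. The conclusion of Theorem 2 holds for all $F\in\mathcal A_{\rm loc}$.*

*Consequently, let $F,\tilde F\in\mathcal A_{\rm loc}$ and $\eta>0$. Suppose that $P_\Theta S_Fu=P_\Theta S_{\tilde F}u$ for all $u=P_\Omega u$ in the common domain that have Schwartz data and energy less than $\eta$. Then $F(z,\cdot)=\tilde F(z,\cdot)$ at every common regular point.*

This covers sums of powers, energy-supercritical terms, and $q(t,x)(e^u-1-u-u^2/2)$ with $q$ bounded and measurable. Below the Strauss exponent $1+\sqrt2$, small-data global existence already fails for $F=|u|^p$ [5].

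**Remark.** The wave operator of [4], which sends data at $t=0$ to the outgoing state, equals $S_{1_{t>0}F}$. Our theorems therefore apply to it and recover $F$ on $\{t>0\}$. It does not depend on $F$ for $t<0$, so the wave-operator statement in [4] must be read with this restriction.

### Method

As in [4], concentrating a wave at a regular point gives access to the integrals $\int f(U)W\,dz$, where $f(r)=F(z,ra)$. The new step is to choose waves for which this functional approximates $f\mapsto f(1)$ *in norm*. No deconvolution is then needed.

For $p>2$, we take $W$ close to the delta function of a null hyperplane. We take $U$ exactly equal to $1$ near an ellipsoid in that hyperplane, and small in $L^p$ on the rest of it. (The wave used in [4] also has a plateau. However, it uses all directions, and the pairing used there sees only the odd part of $F$.)

For $p<2$, we use a finite-difference version of the multiple-wave interactions of Kurylev, Lassas and Uhlmann [8], followed by a dilation argument in the spirit of Marchaud's inequality.

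## 2. Small-data theory

Assume (R). Let
$$
E_+G(t)=\int_{-\infty}^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}G(\tau)\,d\tau ,
$$
and let $EG$ be the free wave obtained by integrating over all $\tau\in\mathbb R$.

We use the Strichartz estimates [6, Corollary 1.3]. Call $(q,r)$ admissible if $q\ge2$, $2\le r<\infty$ and $\frac1q+\frac{d-1}{2r}\le\frac{d-1}4$. Suppose that $(q,r)$ and $(\tilde q,\tilde r)$ are admissible and
$$
\frac1q+\frac dr=\frac d2-s_p,\qquad \frac1{\tilde q}+\frac d{\tilde r}=\frac d2-(1-s_p). \tag{3}
$$
Put $X=L^q_tL^r_x$, $Y=L_t^{\tilde q'}L_x^{\tilde r'}$ and $\|W\|_*=\||\zeta|^{1-s_p}\beta_W\|_{L^2}$. Then
$$
\|v\|_X\lesssim\|v\|_H,\qquad \|E_+G\|_X+\|EG\|_H\lesssim\|G\|_Y,\qquad \int|G||W|\,dz\lesssim\|G\|_Y\|W\|_* . \tag{4}
$$

Choose $1/q=\min(\kappa s_p,\frac12,\frac1p)$ and $1/\tilde q=1-p/q$, and define $r,\tilde r$ by (3). Given (3), the main admissibility inequalities read $1/q\le\kappa s_p$ and $1/\tilde q\le\kappa(1-s_p)$. The first holds by definition. The second follows from (R) and from $\kappa(1+(p-1)s_p)\ge1$, which is equivalent to $s_p\ge\frac12$. Equation (3) then gives $2\le r,\tilde r<\infty$ and $Y=L^{q/p}_tL^{r/p}_x$.

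Abbreviate $F(\cdot,u(\cdot))$ to $F(u)$. Hölder's inequality gives
$$
\|F(u)-F(v)\|_Y\le M(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X. \tag{5}
$$
If $c$ is small and $\|u_-\|_H<\eta_M$, the contraction principle solves $u=u_-+E_+F(u)$, with
$$
\|u\|_X\lesssim\|u_-\|_H,\qquad \|F(u)-F(u_-)\|_Y\lesssim M^2\|u_-\|_H^{2p-1}. \tag{6}
$$
This solution is asymptotic to $u_-$ as $t\to-\infty$, and to
$$
S_Fu_-=u_-+EF(u)
$$
as $t\to+\infty$.

Green's identity and the formula $\sigma(v,W)=(2\pi)^d\operatorname{Im}\int|\zeta|\beta_v\overline{\beta_W}\,d\zeta$ give
$$
\sigma(EG,W)=\int GW\,dz,\qquad |\sigma(v,W)|\lesssim\|P_\Theta v\|_H\|W\|_*\quad\text{if }W=P_\Theta W. \tag{7}
$$
Finally, scaling gives
$$
\|U_{z,\lambda}\|_H=\lambda^{2/(p-1)}\|U\|_H,\qquad \|U_{z,\lambda}\|_H^p\|W_{z,\lambda}\|_*=\lambda^{d+1}\|U\|_H^p\|W\|_*. \tag{8}
$$

## 3. Construction of the waves for $p>2$

This section does not use (R).

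### Preliminaries

Let $\mathcal S_0$ be the space of real Schwartz functions on $\mathbb R$ all of whose moments vanish. By [13, Ch. VI, §3.2, Lemma 1], there is a continuous, rapidly decreasing $\vartheta_0$ on $[1,\infty)$ with integral $1$ and all higher moments zero. Take a smooth even $b$ of integral $1$, supported in $4\le|s|\le5$, and set
$$
\vartheta(s)=\int_1^\infty\vartheta_0(\lambda)\,b(s/\lambda)\,\frac{d\lambda}{\lambda}.
$$
Then $\vartheta$ is even, Schwartz and supported in $|s|\ge4$. It has integral $1$ and all higher moments zero. Hence $h-h*\vartheta\in\mathcal S_0$ for every real Schwartz function $h$. We also fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

Let $\mathcal W(\Omega)$ consist of the scalar free waves $U$ for which $\beta_U$ is Schwartz, vanishes to infinite order at $0$, and is supported in the cone over a compact set $K\subset\Omega$. Such waves are bounded and, by the standard dispersive decay, tend to $0$ as $|z|\to\infty$.

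If $g\in\mathcal S_0$, $\rho\in C_c^\infty(\Omega)$ is real, and $\mu>0$ is smooth, then
$$
U(t,x)=\int_{S^{d-1}} g\big(\mu(\omega)(t-x\cdot\omega)\big)\rho(\omega)\,d\omega \tag{9}
$$
belongs to $\mathcal W(\Omega)$. Indeed, with $\hat g(r)=\int e^{-isr}g(s)\,ds$,
$$
\beta_U(r\omega)=\frac{r^{1-d}}{\pi\mu(\omega)}\,\hat g\big(-r/\mu(\omega)\big)\rho(\omega). \tag{10}
$$

If $U\in\mathcal W(\Omega)$ and $\theta\in S^{d-1}\setminus\Omega$, then for every $n$, uniformly for $\omega$ near $\theta$,
$$
|U(z)|\le C_n(1+|t-x\cdot\omega|)^n(1+|z|)^{-n}. \tag{11}
$$
To see this, fix a small $c>0$. If $|x-t\omega'|\ge c|z|$ for all $\omega'\in K$, integrate by parts repeatedly in $\zeta$; the flatness of $\beta_U$ at $0$ absorbs the negative powers of $|\zeta|$. Otherwise, some $\omega'\in K$ satisfies $|x-t\omega'|<c|z|$. Then $|t|\ge|z|/3$ and
$$
|t-x\cdot\omega|\ge|t|(1-\omega\cdot\omega')-c|z|\gtrsim|z|,
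$$
so (11) follows from the boundedness of $U$.

### The main construction

**Proposition 4.** *Let $p>2$ and $\varepsilon>0$. There are $U\in\mathcal W(\Omega)$ and $W\in\mathcal W(\Theta)$ such that $|U|^pW\in L^1$ and*
$$
\int_{\{U=1\}}W\,dz=1,\qquad \int_{\{U\ne1\}}|U|^p|W|\,dz\le\varepsilon,\qquad W=0\ \text{ on }\{|U|\ge2\}.
$$
*Consequently, every continuous $f:\mathbb R\to\mathbb R^N$ with $f(r)=O(|r|^p)$ near $0$ satisfies*
$$
\Big|\int f(U)W\,dz-f(1)\Big|\le\varepsilon\sup_{0<|r|\le2}\frac{|f(r)|}{|r|^p}. \tag{12}
$$

*Proof.* Choose distinct $\theta\in\Theta$ and $\omega_0\in\Omega$, and shrink $\Omega$ around $\omega_0$ so that $\theta\notin\Omega$. Put $\xi_0=\theta-\omega_0$. Let $B$ be the open unit ball of $\mathbb R^d$, and let $d\nu$ be normalized measure on $S^{d-1}$.

**Step 1: a profile with a plateau.** We find an even $g\in\mathcal S_0$ equal to $1$ on $[-1,1]$, and a smooth even probability density $\psi$ on $S^{d-1}$ vanishing near $\xi_0^\perp$, such that
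$$
V(x)=\int g(x\cdot\nu)\psi(\nu)\,d\nu
$$
satisfies
$$
\int_{|x|\ge1}|V|^p\,dx<\varepsilon|B|,\qquad \|V\|_\infty<2. \tag{13}
$$
For even $g$ and $\psi$, polar coordinates give, with a constant $c_d>0$,
$$
V(x)=\int e^{ix\cdot\xi}\,b_g(\xi)\,\psi(\xi/|\xi|)\,d\xi,\qquad b_g(\xi)=c_d|\xi|^{1-d}\hat g(|\xi|). \tag{14}
$$

Choose a radial $\Phi\in C_c^\infty(\mathbb R^d)$ with $0\le\Phi\le1$, $\Phi=1$ on $B$, and $\int_{|x|\ge1}\Phi^p<\varepsilon|B|$. Write $\Phi(x)=\int e^{ix\cdot\xi}\varphi(|\xi|)\,d\xi$, with $\varphi$ real, even and Schwartz. Define the smooth even function $g_0$ by $\hat g_0(r)=c_d^{-1}|r|^{d-1}\varphi(r)$. By (14),
$$
\Phi(x)=\int g_0(x\cdot\nu)\,d\nu.
$$
Since $\Phi=1$ on $B$, evaluating at $|x|=\sqrt R$ gives
$$
\int_0^R(R-v)^{(d-3)/2}\,\frac{g_0(\sqrt v)-1}{\sqrt v}\,dv=0\qquad(0<R<1).
$$
Riemann–Liouville integration of positive order is injective on $L^1(0,1)$. Therefore $g_0=1$ on $[-1,1]$.

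We now remove the low frequencies of $g_0$ while keeping this plateau. Define $l_\delta$ by $\hat l_\delta(r)=\chi(r/\delta)\hat g_0(r)$, and set
$$
e_\delta=\chi l_\delta,\qquad g_\delta=(g_0-l_\delta)+(e_\delta-e_\delta*\vartheta).
$$
Both brackets are even and belong to $\mathcal S_0$. On $[-1,1]$ we have $e_\delta=l_\delta$ and $e_\delta*\vartheta=0$, so $g_\delta=1$ there.

As $\delta\to0$, the function $l_\delta$ and all its derivatives tend to $0$ uniformly. Hence $e_\delta\to0$ in the Schwartz topology. Since $|r|^{1-d}(1-\hat\vartheta(r))$ is bounded,
$$
b_{g_\delta}(\xi)=\big(1-\chi(|\xi|/\delta)\big)\varphi(|\xi|)+c_d|\xi|^{1-d}\big(1-\hat\vartheta(|\xi|)\big)\hat e_\delta(|\xi|)
$$
converges to $\varphi(|\xi|)$ in $L^1\cap L^{p'}$. Also let $\psi$ tend to $1$ boundedly and almost everywhere, through densities of the required kind. By (14) and the Hausdorff–Young inequality, $V\to\Phi$ in $L^\infty\cap L^p$. This proves (13).

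**Step 2: extension from a null hyperplane.** For $\xi\cdot\theta\ne0$, put
$$
c(\xi)=\frac{|\xi|^2}{2\,\xi\cdot\theta},\qquad \omega(\xi)=\theta-\frac{\xi}{c(\xi)},
$$
$$
\ell_\xi(t,x)=c(\xi)\big(t-x\cdot\omega(\xi)\big)=x\cdot\xi+c(\xi)(t-x\cdot\theta).
$$
Then $\ell_{r\xi}=r\ell_\xi$ for real $r\neq0$. The vector $\omega(\xi)$ is the reflection of $\theta$ in $\xi^\perp$. The map $\xi\mapsto\omega(\xi)$ is a diffeomorphism from the hemisphere $\{|\xi|=1,\ \xi\cdot\theta>0\}$ onto $S^{d-1}\setminus\{\theta\}$. Moreover, $\xi_0\cdot\theta>0$ and $\omega(\xi_0)=\omega_0$.

Let $A$ be the symmetric matrix that fixes $\xi_0^\perp$ and multiplies $\xi_0$ by a large positive factor. Since $\psi$ vanishes near $\xi_0^\perp$, we can choose this factor so that $A\nu\cdot\theta>0$ and $\omega(A\nu)\in\Omega$ whenever $\nu\in\operatorname{supp}\psi$ and $\nu\cdot\xi_0>0$. Define
$$
U(z)=\int g(\ell_{A\nu}(z))\,\psi(\nu)\,d\nu .
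$$
By evenness, this is twice the integral over $\nu\cdot\xi_0>0$. The substitution $\omega=\omega(A\nu)$ puts it in the form (9). Thus $U\in\mathcal W(\Omega)$.

Let $U^s(x)=U(s+x\cdot\theta,x)$ be the restriction of $U$ to the null hyperplane $t-x\cdot\theta=s$. As in (14),
$$
U^s(x)=\int e^{iAx\cdot\xi+isc(A\xi)}\,b_g(\xi)\,\psi(\xi/|\xi|)\,d\xi .
$$
Hence $U^0(x)=V(Ax)$, and $\|U^s\|_2$ is independent of $s$. The function $I(s)=\|U^s\|_p^p$ is continuous, by Hausdorff–Young and dominated convergence. Since $p>2$ and $U$ tends to $0$ at infinity,
$$
I(s)\le\|U^s\|_\infty^{p-2}\|U^0\|_2^2\longrightarrow0\qquad(|s|\to\infty). \tag{15}
$$

We have $U=1$ on the open set $\{z:\max_{\nu\in\operatorname{supp}\psi}|\ell_{A\nu}(z)|<1\}$. This set contains $(x\cdot\theta,x)$ for every $x$ in the ellipsoid $D=A^{-1}B$. Split $I=I_1+I_2$, where
$$
I_1(s)=|\{U^s=1\}|,\qquad I_2(s)=\int_{\{U^s\neq1\}}|U^s|^p\,dx .
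$$
Fatou's lemma gives $\liminf_{s\to0}I_1(s)\ge|D|$, while (13) gives $I(0)<(1+\varepsilon)|D|$. Therefore
$$
I_2(s)<\varepsilon I_1(s)\qquad\text{for all }s\text{ near }0. \tag{16}
$$

**Step 3: the test wave.** The set $\{|U|\ge2\}$ is compact. By (13), its image $\Sigma$ under $z\mapsto t-x\cdot\theta$ does not contain $0$. Choose a nonzero $h_0\in C_c^\infty(\mathbb R)$ with $h_0\ge0$, supported away from $\Sigma$ and where (16) holds. Put
$$
h=h_0-h_0*\vartheta_L\in\mathcal S_0,\qquad \vartheta_L=L^{-1}\vartheta(\cdot/L).
$$
As $L\to\infty$, the second term stays bounded in $L^1$ and its support leaves every compact set. By (15) and (16), for large $L$ we have $\operatorname{supp}h\cap\Sigma=\emptyset$ and $\int I_2|h|<\varepsilon\int I_1h$. By Fubini's theorem, this inequality is the case $\omega=\theta$ of
$$
\int_{\{U\ne1\}}|U|^p\,|h(t-x\cdot\omega)|\,dz<\varepsilon\int_{\{U=1\}}h(t-x\cdot\omega)\,dz . \tag{17}
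$$

By (11), both integrands are $O((1+|z|)^{-d-2})$ on their domains, uniformly for $\omega$ near $\theta$. Dominated convergence shows that (17) persists for $\omega$ near $\theta$. By compactness, so does the vanishing of $h(t-x\cdot\omega)$ on $\{|U|\ge2\}$.

Average $h(t-x\cdot\omega)$ against a smooth probability density in $\omega$, supported in $\Theta$ and sufficiently close to $\theta$. By (9), the result $W$ lies in $\mathcal W(\Theta)$. It vanishes on $\{|U|\ge2\}$ and satisfies
$$
\int_{\{U\ne1\}}|U|^p|W|\,dz<\varepsilon\int_{\{U=1\}}W\,dz .
$$
The last integral is positive, and dividing $W$ by it completes the proof. ∎

## 4. Construction of the waves for $p<2$

Let $\mathcal F$ be the Banach space of continuous $f:\mathbb R\to\mathbb R$ with $[f]=\sup_{r\ne0}|f(r)|/|r|^p<\infty$.

**Proposition 5.** *Assume* (R) *and $p\ne2$. There are finitely many bounded scalar waves $U^{(k)}=P_\Omega U^{(k)}\in H$ and waves $W^{(k)}\in\mathcal W(\Theta)$ such that*
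$$
\Big|\sum_k\int f(U^{(k)})W^{(k)}\,dz-f(1)\Big|\le\tfrac12[f]\qquad(f\in\mathcal F). \tag{18}
$$

By pairing with unit vectors, (18) also holds for $\mathbb R^N$-valued $f$.

*Proof.* For $p>2$, use Proposition 4. Suppose $1<p<2$.

For $U$ and $W$ of the stated kinds, the functional $f\mapsto\int f(U)W\,dz$ is bounded on $\mathcal F$ by (4). Let $\mathcal L\subset\mathcal F^*$ be the norm-closed span of these functionals. It suffices to show that $f\mapsto f(1)$ belongs to $\mathcal L$. Write $T_af=f(\cdot+a)$.

**Step 1.** We claim that for all $a,b\in\mathbb R$, the functional
$$
f\mapsto\big[(T_a+T_{-a}-2)^{d+1}f\big](b) \tag{19}
$$
belongs to $\mathcal L$.

Define $\tau_0=1_{[0,1)}$, $\tau_{i+1}=\tau_i-\tau_i(\cdot-2^i)$, and $\tau=\tau_d$. This step function is supported in $[0,2^d]$ and has jumps only at integers. It takes each of the values $\pm1$ on a set of measure $2^{d-1}$, and $\hat\tau(r)=O(|r|^d)$ at $0$.

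Choose affinely independent $\omega_0,\dots,\omega_d\in\Omega$. The functions $s_j=t-x\cdot\omega_j$ are then linear coordinates on $\mathbb R^{1+d}$. Let $g$ be the convolution of $\tau$ with a smooth probability density supported in $[-\delta,\delta]$. Let $\rho_j\in C_c^\infty(\Omega)$ be a probability density supported within distance $\delta$ of $\omega_j$. Put
$$
U_j(z)=\int g(t-x\cdot\omega)\rho_j(\omega)\,d\omega .
$$
Then $|U_j|\le1$, and formula (10) shows that $U_j=P_\Omega U_j\in H$.

If $U_j(z)\ne0$, then $|s_j|\le2^d+\delta+\delta|z|$. So, for all small $\delta$, the set where every $U_j$ is nonzero lies in a fixed ball $\mathcal B$. Enlarge $\mathcal B$ to contain $\{0\le s_j\le2^d\text{ for all }j\}$. On $\mathcal B$, we have $U_j=\tau(s_j)$ unless $s_j$ is within $O(\delta)$ of an integer. The exceptional set has measure $O(\delta)$.

Choose $U_*\in\mathcal W(\Omega)$ and $W\in\mathcal W(\Theta)$ that both equal $1$ on $\mathcal B$. They are obtained from (9) with $\mu=1$, a probability density $\rho$, and a large dilate of $\chi-\chi*\vartheta$. Consider
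$$
\sum_{J\subset\{0,\dots,d\}}(-1)^{d+1-|J|}f\Big(bU_*(z)+a\sum_{j\in J}U_j(z)\Big)=\Big[\prod_{j=0}^d\big(T_{aU_j(z)}-1\big)f\Big]\big(bU_*(z)\big).
$$
Its integral against $W$ defines an element of $\mathcal L$. The expression vanishes whenever some $U_j(z)=0$, and hence outside $\mathcal B$. The integral therefore equals
$$
\int\Big[\prod_{j=0}^d\big(T_{a\tau(s_j)}-1\big)f\Big](b)\,dz+O_{a,b}(\delta)\,[f].
$$
Since $\int(T_{a\tau(s)}-1)\,ds=2^{d-1}(T_a+T_{-a}-2)$, the main term is a fixed positive multiple of (19). Letting $\delta\to0$ proves the claim.

**Step 2.** Let $\mathcal Df(r)=f(2r)$, and set
$$
Q=\prod_{j=0}^{2d+1}(\mathcal D-2^j)=\sum_ic_i\mathcal D^i .
$$
We have $\sum_ic_i2^{ij}=0$ for $0\le j\le2d+1$. Hence the polynomial $\sum_ic_i\mathsf x^{2^i}$ vanishes to order $2d+2$ at $\mathsf x=1$. As a Laurent polynomial, it is therefore divisible by $(\mathsf x+\mathsf x^{-1}-2)^{d+1}$. Substituting $\mathsf x=T_a$ shows that
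$$
(Qf)(a)=\Big[\sum_ic_iT_a^{2^i}f\Big](0)
$$
is a finite linear combination of functionals (19). So $f\mapsto(Qf)(a)$ belongs to $\mathcal L$ for every $a$.

The operator $2^{-p}\mathcal D$ is an invertible isometry of $\mathcal F$, and $p$ is not an integer. Each factor $\mathcal D-2^j$ is thus inverted by a Neumann series in $\mathcal D$ or $\mathcal D^{-1}$. Hence $Q^{-1}=\sum_{i\in\mathbb Z}b_i\mathcal D^i$ with $\sum|b_i|2^{ip}<\infty$. It follows that
$$
f(1)=\sum_{i\in\mathbb Z}b_i\,(Qf)(2^i),
$$
with convergence in $\mathcal F^*$. Thus $f\mapsto f(1)$ belongs to $\mathcal L$. ∎

## 5. Proofs of Theorems 1 and 2

The following concentration argument is adapted from [4].

**Lemma 6.** *Assume* (R). *Let $U\in H$ be scalar and bounded, let $W\in\mathcal W(\Theta)$, and let $z$ be regular for $F\in\mathcal A_M$. Then, for all $a\in\mathbb R^N$,*
$$
\lim_{\lambda\downarrow0}\lambda^{-d-1}\sigma\big((S_F-\mathrm{Id})(aU_{z,\lambda}),W_{z,\lambda}\big)=\int F(z,aU(y))\,W(y)\,dy . \tag{20}
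$$

*Proof.* By (8), $\|aU_{z,\lambda}\|_H\to0$. By (4) and (6)–(8), the expression under the limit equals
$$
\int F(z+\lambda y,aU(y))\,W(y)\,dy+O(\lambda^2). \tag{21}
$$
The integrand is bounded by $C|U|^p|W|\in L^1$, uniformly in $\lambda$. It therefore suffices to prove convergence on each ball $|y|\le R$. Since $W$ is bounded, this follows from
$$
\int_{|y|\le R}\ \sup_{|b|\le|a|\|U\|_\infty}|F(z+\lambda y,b)-F(z,b)|\,dy\longrightarrow0 .
$$
To prove this, replace the supremum by a maximum over a finite rational $\delta$-net. By (1), the error is $O(\delta)$ uniformly in $\lambda$. The contribution of each point of the net tends to $0$ because $z$ is regular. Now let $\delta\to0$. ∎

**Proof of Theorem 2.** Take $U$ and $W$ from Proposition 4. Combine (20) with (12) for $f(r)=F(z,ra)$. ∎

**Proof of Theorem 1(a).** Let $G=F-\tilde F$, and let $z$ be regular for both $F$ and $\tilde F$. Take the waves of Proposition 5. Subtract the identities (20) for $F$ and $\tilde F$, and use (7) and (8). This gives
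$$
\Big|\int G(z,aU^{(k)}(y))\,W^{(k)}(y)\,dy\Big|\lesssim \mathfrak d(F,\tilde F)\,|a|^p\,\|U^{(k)}\|_H^p\,\|W^{(k)}\|_* .
$$
Apply (18) to $f(r)=G(z,ra)$, for which $[f]\le|a|^p|G|_z$. We obtain
$$
|G(z,a)|\le C\,\mathfrak d(F,\tilde F)\,|a|^p+\tfrac12|a|^p|G|_z ,
$$
with $C$ depending only on $d,N,p,\Omega,\Theta$. Divide by $|a|^p$ and take the supremum over $a\neq0$. Since $|G|_z\le2M<\infty$, the last term can be absorbed. This proves the pointwise estimate and the lower bound.

For the upper bound, let $u$ and $\tilde u$ be the solutions for $F$ and $\tilde F$ with the same incoming wave $u_-$. Put $\Gamma=F(u)-\tilde F(\tilde u)$, so that $u-\tilde u=E_+\Gamma$. By (4)–(6),
$$
\|\Gamma\|_Y\le\|F(u)-F(\tilde u)\|_Y+\|G(\tilde u)\|_Y\le CM\eta_M^{p-1}\|\Gamma\|_Y+C\|G\|\,\|u_-\|_H^p .
$$
The first term is absorbed if the constant $c$ in $\eta_M$ is small. Since $S_Fu_--S_{\tilde F}u_-=E\Gamma$, the upper bound follows from (4). ∎

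**Proof of Theorem 1(b).** By working in one component, we may take $N=1$. We first show that
$$
E(u^2)=0\qquad\text{for all }u\in H. \tag{22}
$$
This reflects the familiar fact that three-wave resonances are collinear.

By (4), (7) and density, it suffices to prove $\int u^2W\,dz=0$ when $\beta_u,\beta_W\in C_c^\infty(\mathbb R^d\setminus\{0\})$. The integral converges absolutely. It is therefore the limit of $\int\phi(\varepsilon t)u^2W\,dz$ as $\varepsilon\to0$, where $\phi$ is Schwartz, $\phi(0)=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. The regularized integral is a finite sum of terms
$$
\varepsilon^{-1}\iint\hat\phi\Big(\frac{\pm|\xi|\pm|\zeta|\pm|\xi+\zeta|}{\varepsilon}\Big)\,b(\xi,\zeta)\,d\xi\,d\zeta .
$$
Here $b$ is bounded, and $|\xi|$, $|\zeta|$, $|\xi+\zeta|$ are comparable to $1$ on its support.

Where the integrand is nonzero, squaring gives $|\xi||\zeta|-|\xi\cdot\zeta|\lesssim\varepsilon$. So $\zeta$ lies within $O(\sqrt\varepsilon)$ of the line $\mathbb R\xi$. Each term is thus $O(\varepsilon^{(d-3)/2})$, which tends to $0$. This proves (22).

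Now take $F_\delta(z,u)=\delta u^2$ with $0<\delta\le M$. Then $F_\delta\in\mathcal A_\delta\subset\mathcal A_M$. By (6) and (22),
$$
\|S_{F_\delta}u-u\|_H\lesssim\delta^2\|u\|_H^3 .
$$
Hence $\mathfrak d(F_\delta,0)\lesssim\eta\delta^2$, whereas $\|F_\delta\|=\delta$. Let $\delta\to0$. ∎

## 6. Proof of Theorem 3

Let $d=3$. Since $p>1+\sqrt2$, we can fix $k$ with $1/p<k<p-2$. Put
$$
w(t,x)=(1+|t|+|x|)^{-1}\big(1+\big||t|-|x|\big|\big)^{-k},\qquad \|u\|_Z=\|u/w\|_{L^\infty}.
$$
Free waves with Schwartz data belong to $Z$, by Kirchhoff's formula. Recall also that $E_+$ is a positive operator when $d=3$. The next estimate is of the type introduced by John [5] and used for scattering by Pecher [10].

**Lemma 7.** *Let $v=(1+|t|+|x|)^{p-2-k}w^p$. Then $E_+(w^p)\le E_+v\lesssim w$.*

*Proof.* The first inequality holds because $v\ge w^p$. Put $t_\pm=t\pm|x|$. The solution formula for a radial source, in the null coordinates $\alpha=\tau+\rho$ and $\beta=\tau-\rho$, reads
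$$
E_+v(t,x)=\frac1{2(t_+-t_-)}\int_{t_-}^{t_+}\int_{-\infty}^{t_-}\rho\,v(\tau,\rho)\,d\beta\,d\alpha .
$$
The integrand is at most
$$
K(\alpha,\beta)=\big(1+\max(|\alpha|,|\beta|)\big)^{-1-k}\big(1+\min(|\alpha|,|\beta|)\big)^{-pk}.
$$
Since $pk>1$, we have $\int_{\mathbb R}K\,d\beta\lesssim(1+|\alpha|)^{-1-k}$. The same holds with $\alpha$ and $\beta$ exchanged. Let $R=1+|t|+|x|$.

If $t_+-t_-\le R/2$, then $1+|\alpha|\ge R/2$ on $[t_-,t_+]$. Hence $E_+v\lesssim R^{-1-k}\le w$.

If $t_+-t_->R/2$, integrate first in $\beta$ when $t_-\ge0$, and first in $\alpha$ when $t_-<0$. In both cases the double integral is $O((1+|t_-|)^{-k})$. Since $|t_-|\ge\big||t|-|x|\big|$, we again get $E_+v\lesssim w$. ∎

**The scattering operator.** Let $F\in\mathcal A_{\rm loc}$. For a free wave $u_-\in Z$, the equation $u=u_-+E_+F(u)$ has at most one solution in $Z$.

Indeed, the difference $\phi$ of two solutions satisfies $|\phi|\le CE_+(w^{p-1}|\phi|)$. By Lemma 7,
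$$
\|\phi/w\|_{L^\infty(t\le-T)}\le C(1+T)^{-(p-2-k)}\|\phi/w\|_{L^\infty(t\le-T)} .
$$
So $\phi=0$ for $t\le-T$ when $T$ is large. For later times,
$$
\|\phi(t)\|_\infty\le C\int_{-T}^t(t-\tau)\|\phi(\tau)\|_\infty\,d\tau,
$$
and Gronwall's inequality gives $\phi=0$.

The domain of $S_F$ consists of the finite-energy free waves $u_-\in Z$ for which a solution $u\in Z$ exists. For these we put $S_Fu_-=u_-+EF(u)$. Since $\|w^p(t)\|_{L^2_x}\lesssim(1+|t|)^{1-p}$, we have $F(u)\in L^1_tL^2_x$. Thus $u_-$ and $S_Fu_-$ are the asymptotic states of $u$ in the energy norm. The identity $\sigma(EF(u),W)=\int F(u)W\,dz$ remains valid for $W\in\mathcal W(\Theta)$.

**Reconstruction.** Take $U$ and $W$ from Proposition 4, which applies because $p>2$. For $u_-=aU_{z,\lambda}$, the equation for $u^\lambda(y)=u(z+\lambda y)$ is
$$
u^\lambda=aU+\lambda^2E_+\big[F(z+\lambda\,\cdot\,,u^\lambda)\big].
$$
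Functions in the ball $\|u^\lambda-aU\|_Z\le1$ are uniformly bounded, so (1) applies to them with a fixed constant. By Lemma 7, the right side is a contraction of this ball for small $\lambda$. Its fixed point satisfies $\|u^\lambda-aU\|_Z=O(\lambda^2)$.

Translations and dilations preserve the space $Z$. Hence $aU_{z,\lambda}$ lies in the domain of $S_F$ for small $\lambda$, and
$$
\lambda^{-4}\sigma\big((S_F-\mathrm{Id})(aU_{z,\lambda}),W_{z,\lambda}\big)=\int F(z+\lambda y,u^\lambda(y))\,W(y)\,dy .
$$
Because $w^pW\in L^1$, the right side has the form (21). The rest of the proof of Lemma 6 uses (1) only on a bounded set of values, so (20) holds. Together with (12), this gives (2).

Finally, $aU_{z,\lambda}$ has Schwartz data, directions in $\Omega$, and energy $O(\lambda)$. The pairing $\sigma(v,W_{z,\lambda})$ depends only on $P_\Theta v$. The hypothesis of Theorem 3 therefore gives $m_F(z,a)=m_{\tilde F}(z,a)$ at common regular points, for every $\varepsilon$. Letting $\varepsilon\to0$ in (2) yields $F(z,a)=\tilde F(z,a)$. ∎

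The plane-wave representation (9) and the use of integrals over null hyperplanes are classical in linear scattering theory; see [9].
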